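\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathcal R}
\newcommand{\E}{\mathcal E}
\newcommand{\FF}{\mathbb F_2}
\newcommand{\defn}[1]{\textbf{\textit{#1}}}

\title{Rerouting Forests on Surfaces\\ with a Near-Linear Number of Moves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given two crossing-free embeddings of a forest on a closed surface, with the same vertex positions, we want to turn one into the other by rerouting one edge at a time, without ever creating a crossing.
Brand et al.\ [ESA 2026] gave an exponential-time algorithm for orientable surfaces of positive genus.
They conjectured that reconfiguration is also always possible on non-orientable surfaces, and that exponential time is unavoidable.
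We prove the first conjecture and refute the second: on every closed surface except the sphere, a polynomial-time algorithm succeeds with four moves per crossing between the two embeddings and one further move per edge.
This is optimal up to a constant factor.
Our main result determines the number of moves in terms of the input size up to logarithmic factors.
For embeddings with $s$ segments, $O(s\log^3 s)$ moves always suffice, and $\Omega(s\log s/\log\log s)$ moves can be necessary, even for matchings.
\end{abstract}

\section{Introduction}

Suppose that a graph is drawn twice without crossings on a surface $\Sigma$, once in blue ($\B$) and once in red ($\R$), with each vertex at the same point in both drawings.
A \defn{move} erases one edge and draws it again between the same endpoints, anywhere in the complement of the rest of the drawing.
We ask whether moves can turn $\B$ into $\R$, and how many are needed.

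On the sphere, the answer can be negative already for two disjoint edges~\cite{Ito}.
Brand et al.~\cite{Brand} proved that it is always positive for forests on orientable surfaces of genus at least one.
On a fixed such surface, their algorithm makes $O(c\,3^k s^2)$ moves.
Here $c$ is the number of components, $s$ is the total number of segments in $\B$ and $\R$, and $k$ counts the segments that cross the boundary of the fundamental polygon.
They conjectured that forests can also be reconfigured on all non-orientable surfaces, and that there is an exponential lower bound on the running time \cite[Open Problems 1 and 4]{Brand}.

We show that forests can be reconfigured in polynomial time on every closed surface except the sphere.
We then show that the worst-case number of moves is near-linear in $s$, but not linear.
Table~\ref{tab:results} summarizes the results.

\paragraph{Related Work.}
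The problem is due to Ito et al.~\cite{Ito}.
They characterized the reconfigurable pairs of matchings in the plane and settled the case of two disjoint edges on orientable surfaces of positive genus.
Up to isotopy, this two-edge case also appears in work of Aramayona, de Pool, and Fern\'andez~\cite{Aramayona} on matching arc complexes; Lemma~\ref{lem:jump} extends their path of length four in that complex.
On non-orientable surfaces, Brand et al.~\cite{Brand} handled matchings in the projective plane that lie in a common disk.
A recent preprint~\cite{Plane} decides reconfigurability for drawings of general graphs in the plane.

We borrow several ideas.
The leaf-to-root order and the detours around finished subtrees in Section~\ref{sec:cross} come from~\cite{Brand}.
Section~\ref{sec:main} uses point pushing and geodesic representatives (see~\cite{FM}), the tree contraction of Miller and Reif~\cite{MR}, and merging by block exchanges as in Dudzi\'nski and Dydek~\cite{DD}.
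Our lower bounds use the annular projections of Masur and Minsky~\cite{MM}, the intersection numbers that Ito et al.\ considered in the plane, and P\u{a}tra\c{s}cu's butterfly-graph method for range-query lower bounds~\cite{Pat}.

The proofs of four routine geometric lemmas are given in Appendix~\ref{app}.

\begin{table}[t]
\centering\small
\caption{The number of moves for forests on a fixed closed surface other than the sphere. The two embeddings cross $\chi$ times and differ in $m$ edges.}
\label{tab:results}
\medskip
\begin{tabular}{lcc}
\toprule
 & Orientable & Non-orientable\\
\midrule
Brand et al.~\cite{Brand} & $O(c\,3^k s^2)$ & finiteness conjectured\\
\midrule
In polynomial time (Theorem~\ref{thm:cross}) & \multicolumn{2}{c}{$4\chi+m=O(s^2)$}\\
Upper bound (Theorem~\ref{thm:main}) & \multicolumn{2}{c}{$O(s\log^3 s)$}\\
Lower bounds (Theorem~\ref{thm:lower}) & \multicolumn{2}{c}{$\chi/2-3$ \ and \ $\Omega(s\log s/\log\log s)$}\\
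\bottomrule
\end{tabular}
\end{table}

\section{Preliminaries}

Throughout, $\Sigma$ is a closed connected surface other than the sphere, and implicit constants depend only on $\Sigma$.
We represent $\Sigma$ by a \defn{fundamental polygon} $\bar\Sigma$, a regular polygon with at least four sides that are glued in pairs by isometries.
Removing the corners leaves a flat surface $\Sigma^\circ$, in which all our constructions take place.

We work in the geometric setting of~\cite{Brand}.
An \defn{embedding} draws the vertices as distinct points and the edges as simple polylines that meet each other, and the vertices, only at their endpoints.
Vertices and bends avoid $\partial\bar\Sigma$, and each segment crosses $\partial\bar\Sigma$ at most once.
We write $\E(e)$ for the curve of an edge $e$ in an embedding $\E$, and $s(\E)$ for the number of segments, counting an isolated vertex as one segment.
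The input embeddings $\B$ and $\R$ have the same vertex positions, and $s=s(\B)+s(\R)$.
The \defn{length} of a reconfiguration sequence is its number of moves.

We say that $\B$ and $\R$ are in \defn{general position} if, for all edges $e\ne f$, the curves $\R(e)$ and $\B(f)$ meet only at common endpoints and in finitely many proper crossings.
The total number of these crossings is denoted by $\chi$, and $\chi=O(s^2)$.
General position can be reached by perturbing each blue edge once, which at most doubles the number of segments.

A simple closed curve is non-separating if and only if its class in $H_1(\Sigma;\FF)$ is non-zero.
Since $\Sigma$ is not the sphere, such a curve exists in the complement of any finite set of disjoint disks.
A \defn{Dehn twist} along the boundary of a disk is the homeomorphism that makes one full turn across a thin annulus around this boundary and is the identity elsewhere.

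\section{Reconfiguring Embeddings of a Forest in Polynomial Time}
\label{sec:cross}

\begin{theorem}\label{thm:cross}
Let $\B$ and $\R$ be embeddings of a forest $F$ on $\Sigma$ that are in general position and differ in $m$ edges.
There is a reconfiguration sequence from $\B$ to $\R$ of length at most $4\chi+m$.
Each of its embeddings has $O(s(\chi+1))$ segments, and it can be computed in time polynomial in $s$ on a real RAM.
\end{theorem}

The surface enters only through the following lemma.
It carries an edge across a subtree although the subtree is still attached to the rest of the forest.

\begin{lemma}\label{lem:jump}
Let $\E$ be an embedding of a forest $F$, let $e$ be an edge, and let $\E^-$ be the restriction of $\E$ to $F-e$.
Let $D$ be a closed disk bounded by two arcs $\alpha$ and $\alpha'$.
Suppose that $D\cap\E^-=\alpha\cup K$, where $\alpha$ lies in the interior of an edge curve and $K$ is a component of $\E^-$ in the interior of $D$.
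Then four moves replace $\alpha$ by $\alpha'$ and change nothing else except the curve of $e$.
\end{lemma}

\begin{proof}
All components of $\E^-\cup D$ are contractible.
Hence its complement is connected and contains a non-separating simple closed curve $\gamma$.
Join the middle of $\alpha$ to $\gamma$ by a path in this complement.
Let $\tau$ be the arc that starts at one end of $\alpha$, runs beside $\alpha$ and the path to $\gamma$, goes once around $\gamma$, and returns on the other side of the path to the other end of $\alpha$.
Both $\alpha\cup\tau$ and $\alpha'\cup\tau$ are homologous to $\gamma$, and so they are non-separating.

Let $\E'$ arise from $\E^-$ by replacing $\alpha$ with $\alpha'$.
Each of the embedded graphs $\E^-\cup\tau$ and $\E'\cup\tau$ has only one cycle, and this cycle is non-separating.
Thus each has a single face, through which any two vertices can be joined.
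We make the following moves.
\begin{enumerate}
\item Reroute $e$ through the face of $\E^-\cup\tau$.
\item Replace $\alpha$ by $\tau$.
\item Reroute $e$ through the face of $\E'\cup\tau$.
\item Replace $\tau$ by $\alpha'$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cross}]
Root every component of $F$, and process each edge after all edges below it.
Between stages, every processed edge has its red curve, and every unprocessed edge $f$ crosses the curves $\R(e)$, $e\neq f$, only at points where $\B(f)$ does.

Let $e=xy$ be the next edge, with $x$ the child, and let $r=\R(e)$.
The subtree rooted at $x$ already has its red drawing $K$, which is a component of the current embedding minus $e$.
Suppose that an edge $f\ne e$ crosses $r$, and let $p$ be the first such crossing on the way from $x$.
Take a thin neighborhood of the union of $K$ and the part of $r$ from $x$ to $p$, and cut it off along the curve of $f$.
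This is a disk $D$ as in Lemma~\ref{lem:jump}, where $\alpha$ is a short piece of $f$ through $p$.
Since $e$ is the only edge that leaves the subtree, $\alpha'$ meets no red curve.
Four moves therefore remove the crossing $p$, and no edge other than $e$ gains a crossing.

When no edge other than $e$ crosses $r$, we move $e$ to $r$.
If $\B(e)=\R(e)$, then $e$ is involved in no crossing and its stage needs no move.
So the total is at most $4\chi+m$.

Each detour $\alpha'$ has $O(s)$ segments.
Apart from $\tau$ and the temporary curve of $e$, every embedding thus has $M=O(s(\chi+1))$ segments.
To find these two curves, triangulate $\Sigma$ along the parts to be avoided, using $O(M)$ triangles, and search the dual graph of the complement.
The curve $\gamma$ can be found by testing the fundamental cycles of a spanning tree of that graph.
The temporary curves have $O(M)$ segments, and they do not accumulate, because they are chosen afresh each time.
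\end{proof}

\section{Reconfiguration with a Near-Linear Number of Moves}
\label{sec:main}

The number of crossings can be quadratic in $s$.
Our main result shows that one need not pay for them individually.

\begin{theorem}\label{thm:main}
Let $\B$ and $\R$ be embeddings of a forest $F$ on $\Sigma$ with $s$ segments in total.
There is a reconfiguration sequence from $\B$ to $\R$ of length $O(s\log^3 s)$.
\end{theorem}

We describe an embedding by a motion of the vertices that produces it from a standard embedding.
The proof has three phases.
\begin{itemize}
\item \textbf{Phase 1} connects embeddings of an $n$-vertex tree that come from short motions, with $O(n\log^2n)$ moves per step of the motion.
\item \textbf{Phase 2} reduces arbitrary embeddings of a tree to these, in $O(\log n)$ rounds of contraction.
\item \textbf{Phase 3} passes to forests and removes the isotopies that the first two phases use for free.
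\end{itemize}

\paragraph{Distances and motions.}
Let $X$ and $Y$ be embeddings of a tree with the same vertex positions.
Let $d(X,Y)$ be the least number of moves from $X$ to $Y$ when isotopies of $\Sigma^\circ$ that fix the vertices are free of charge.
Let $\delta(X,Y)$ be the least number when only isotopies that fix a neighborhood of every vertex are free.
All isotopies are compactly supported.
Unlike $d$, the distance $\delta$ notices spiraling around a vertex, which will matter when a vertex stands for a contracted subtree.

In a \defn{motion}, the vertices travel in $\Sigma^\circ$ without colliding, and each carries a tiny rigid disk.
The disk moves by parallel transport unless we say that the vertex \defn{turns}.
Products of motions are read from left to right, and we identify motions that are homotopic with fixed ends.
As $\Sigma^\circ$ is flat, a homotopy of the vertex trajectories is also a homotopy of the corresponding motions without turns.
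A motion $\mu$ extends to an isotopy of $\Sigma^\circ$ that drags $X$ to an embedding $X\mu$.
This embedding is well defined up to the isotopies that are free for $\delta$, and
\begin{equation}\label{eq:inv}
d(X\mu,Y\mu)=d(X,Y),\qquad \delta(X\mu,Y\mu)=\delta(X,Y).
\end{equation}

A \defn{step} is a motion in which the vertices travel along pairwise disjoint segments, possibly of length zero, and then turn by at most $2\pi$.
A motion is \defn{planar} if it stays in the interior of $\bar\Sigma$.
Traveling along disjoint polylines with at most $\ell$ segments each takes $\ell$ steps.
Any two configurations of vertices in an open convex set are joined by $O(1)$ steps inside it: shrink both towards a generic point, and connect the results by two steps parallel to two generic directions.

\begin{lemma}\label{lem:local}
Let $v$ be a vertex of an embedding $X$.
\begin{enumerate}
\item[(a)] Suppose that $Y$ differs from $X$ only in a small disk around $v$, in which the edges of both embeddings approach $v$ monotonically and wind around it at most $t\ge1$ times. Then $\delta(X,Y)=O(t\deg v)$. In particular, this holds if $Y$ arises by turning $v$ by at most $2\pi t$.
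\item[(b)] Let $\mu$ carry $v$ around a simple closed polyline with $O(1)$ segments that meets $X$ only in $v$, and that leaves and returns between the same two consecutive edges. Then $\delta(X,X\mu)=O(\deg v)$.
\end{enumerate}
\end{lemma}

\subsection*{Phase 1. Connect embeddings that come from short motions}

Let $T$ be a rooted tree with $n\ge 2$ vertices.
An embedding of $T$ in the interior of $\bar\Sigma$ is \defn{standard} if its edges are $y$-monotone and the heights of its vertices increase along some depth-first preorder of $T$.
An embedding $X$ has \defn{depth} at most $\ell$, where $\ell\ge1$, if $\delta(X,Y\mu)\le \ell n$ for some standard $Y$ and some motion $\mu$ of at most $\ell$ steps.

\begin{lemma}\label{lem:standard}
For any two standard embeddings $Y_1,Y_2$ of $T$, there is a motion $\mu$ of $O(1)$ steps with $\delta(Y_1\mu,Y_2)=O(n)$.
\end{lemma}

The goal of this phase is the following bound.

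\begin{lemma}\label{lem:shallow}
If $X$ and $Y$ are embeddings of $T$ with the same vertex positions and depth at most $\ell$, then $\delta(X,Y)=O(\ell n\log^2 n)$.
\end{lemma}

Scale the coordinates so that the box $\Delta=[-1,1]\times[-5,5]$ lies in the interior of $\bar\Sigma$.
Place the vertices in preorder on the \defn{spine} $\{0\}\times[0,\frac12]$, and draw the edges as nested two-segment curves in the left half of $\Delta$.
We call this standard embedding $S$ a \defn{spine embedding}.
A motion is \defn{closed} if every vertex starts and ends at its position in $S$.

A \defn{push} is a closed motion of one vertex as in Lemma~\ref{lem:local}(b), with $X=S$.
The \defn{load} of a closed motion $\mu$ is the least $\lambda$ such that $\mu$ is a product of pushes in which every vertex is pushed at most $\lambda$ times.
By \eqref{eq:inv}, closed motions satisfy $\delta(S,S\mu\nu)\le\delta(S,S\mu)+\delta(S,S\nu)$.
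Since the degrees sum to less than $2n$, a motion $\mu$ of load $\lambda$ has
\begin{equation}\label{eq:load}
\delta(S,S\mu)=O(\lambda n).
\end{equation}

For disjoint vertex sets $A$ and $B$, the \defn{exchange} $h(A,B)$ is the following closed planar motion.
Both sets are translated to the right of the spine, $A$ farther than $B$.
Then $A$ is translated down, to the left underneath $B$, and up again, staying to the right of the spine.
Finally, both sets return horizontally.
An exchange can wind $|A||B|$ pairs of vertices around each other, yet it is cheap.

\begin{claim}\label{cl:exchange}
The exchange $h(A,B)$ is a product of pushes in which each vertex of $A\cup B$ is pushed twice and no other vertex is pushed.
\end{claim}

\begin{proof}
Outside $\Delta$ there are two disjoint arcs whose ends alternate along $\partial\Delta$.
If $\Sigma$ is orientable, take them in the two directions of a handle; otherwise take two parallel arcs through a crosscap.
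Thicken them to disjoint bands, one for $A$ and one for $B$, attached to the right side of $\Delta$ so that the following paths exist.
\begin{itemize}
\item For $v\in A$, let $o_v$ be the segment from $v$ to $v+(1,4)$, let $m_v$ continue through the band of $A$ to $v+(1,-2)$, and let $i_v$ be the segment back to $v$.
\item For $v\in B$, define $o_v,m_v,i_v$ in the same way, using $v+(1,2)$, the band of $B$, and $v+(1,-4)$.
\end{itemize}
Each $o_vm_vi_v$ is a push.
For $U\subseteq A\cup B$, put
\[
G_U=\prod_{v\in U}o_vm_vi_v,\qquad O_U=\prod_{v\in U}o_v,\qquad M_U=\prod_{v\in U}m_v,\qquad I_U=\prod_{v\in U}i_v,
\]
with all products taken from the lowest vertex to the highest.

Motions of two vertices along disjoint paths commute.
If $u$ is below $v$, then $o_v$ is disjoint from $m_u$ and $i_u$, and $m_v$ is disjoint from $i_u$.
Hence
\begin{equation}\label{eq:OMI}
G_U=O_UM_UI_U.
\end{equation}
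If $b\in B$ is below $a\in A$, then $o_a\cap o_b=m_a\cap m_b=i_a\cap i_b=\emptyset$.
Therefore
\[
G_{A\cup B}=O_AO_B\,M_AM_B\,I_AI_B=(O_AM_A)\,O_BI_A\,(M_BI_B),
\]
and so
\[
G_A^{-1}\,G_{A\cup B}\,G_B^{-1}=I_A^{-1}\,O_B\,I_A\,O_B^{-1}.
\]
Each factor on the right is a translation of $A$ or of $B$ to the right of the spine.
During these four translations, the displacement of $A$ relative to $B$ runs through $(0,0)$, $(1,-2)$, $(0,-4)$, $(-1,-2)$, $(0,0)$.
This is the exchange $h(A,B)$.
\end{proof}

\begin{claim}\label{cl:planar}
A closed planar motion of $\ell$ steps without turns has load $O(\ell\log^2 n)$.
\end{claim}

\begin{proof}
Since $\bar\Sigma$ is convex, we may compute homotopy classes in the whole plane.
Define the \defn{weight} $w(\xi)$ of a closed planar motion $\xi$ of a set of vertices as the least $\lambda$ such that $\xi$ is a product of exchanges and their inverses, with each vertex taking part in at most $\lambda$ factors.
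By Claim~\ref{cl:exchange}, it suffices to bound the weight.

For a configuration $P$ with distinct $x$-coordinates, let $c_P$ lead from the spine to $P$, first horizontally and then vertically.
The \defn{closure} of a motion $\mu$ from $P$ to $P'$ is $\bar\mu=c_P\,\mu\,c_{P'}^{-1}$.
Taking closures respects products, and a motion that preserves the $x$-order has trivial closure.
After adding a horizontal step at both ends and perturbing the intermediate configurations, our motion becomes a product of the closures of $\ell+2$ steps.
We show that each of these has weight $O(\log^2n)$.

\smallskip\noindent\emph{Splitting.}
Suppose that throughout $\mu$ a vertical line separates the vertices into a left set $U$ and a right set $W$.
Let $\mu_U$ and $\mu_W$ be the motions of the two sets on their own.
We claim that
\begin{equation}\label{eq:split}
w(\bar\mu)\le\max\{w(\bar\mu_U),w(\bar\mu_W)\}+2.
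\end{equation}
For a closed motion $\xi$ of a subset, let $\xi^{\rm r}$ shift the subset to the right of the spine, perform $\xi$ there, and shift it back.
Define $\xi^{\rm l}$ likewise on the left.
The map $\xi\mapsto\xi^{\rm r}$ is a homomorphism that takes $h(A,B)$ to $h(A,B)$.
We have $\bar\mu=(\bar\mu_U)^{\rm l}(\bar\mu_W)^{\rm r}$.
During $h(W,U)$, the set $U$ is translated as a separate block from the left of $W$ to the right of $W$, and a motion within the block can be performed before or after this translation.
Thus
\[
(\bar\mu_U)^{\rm l}=h(W,U)\,(\bar\mu_U)^{\rm r}\,h(W,U)^{-1},
\]
which proves \eqref{eq:split}.

\smallskip\noindent\emph{Reduction to sorting.}
Disjoint segments in the plane can be numbered so that, whenever two of them meet a common vertical line, the lower one has the smaller number~\cite{GY}.
Given a step, interpolate linearly between the height of each vertex and the number of its segment.
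This causes no collision.
So the step is a product of a vertical motion, a horizontal motion at distinct heights, and another vertical motion.
The vertical motions have trivial closures.
A horizontal motion at distinct heights is determined up to homotopy by its two ends.
It therefore suffices to treat the horizontal motion that sorts the vertices from left to right by increasing height, and we may sort in any way we like.

\smallskip\noindent\emph{Sorting.}
A \defn{swap} interchanges two blocks that are adjacent in the $x$-order, where the right block $A$ lies entirely below the left block $B$.
If there are no other vertices, its closure is $h(A,B)$: the $x$-order within each block is preserved, and $A$ passes from right to left underneath $B$.
In general, its closure has weight at most $5$, by two applications of \eqref{eq:split}.

We use merge sort.
To merge two adjacent sorted runs with $n$ vertices in total, write them as $L_1L_2$ and $R_1R_2$, where $L_1\cup R_1$ consists of the lowest $\lfloor n/2\rfloor$ vertices.
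Swap $L_2$ and $R_1$, and recursively merge $L_1$ with $R_1$ and $L_2$ with $R_2$.
Let $f_1(n)$ and $f_2(n)$ be the largest weights of the closures for merging and for sorting at most $n$ vertices.
By \eqref{eq:split},
\[
f_1(n)\le f_1(\lceil n/2\rceil)+7,\qquad f_2(n)\le f_2(\lceil n/2\rceil)+2+f_1(n).
\]
Hence $f_2(n)=O(\log^2n)$.
\end{proof}

A \defn{passage} is a step without turns in which a set $U$ of vertices leaves the polygon through one side $a$ and reappears at the paired side, while all other vertices rest.

\begin{claim}\label{cl:passage}
Every passage has the form $\nu G\nu'$, where $G$ is a closed motion of load at most $1$, and $\nu,\nu'$ are planar motions of $O(1)$ steps without turns.
\end{claim}

\begin{proof}
We first treat one particular passage of $U$ through $a$.
For $v\in U$, let $o_v$ be the segment from $v$ to $v+(1,4)$.
Continue along pairwise disjoint parallel polylines $m_v$ with $O(1)$ segments that stay outside $\Delta$, leave the polygon exactly once, through $a$, and end on $\{1\}\times[-4,-3]$.
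Let $i_v$ be the segment back to $v$.
The motion $G_U$, defined as before, has load at most $1$, and \eqref{eq:OMI} holds for the same reason.
Now $O_U$ is a planar step, and $M_U$ is a passage $\xi_0$ with $O(1)$ planar steps before and after it.
During $I_U$, a vertex that moves earlier is never to the right of one that moves later.
So $I_U$ consists of three planar steps: spread the vertices horizontally in this order, adjust their heights, and return horizontally to the spine.
This proves the claim for $\xi_0$.

Let $\xi$ be any other passage of $U$ through $a$.
Up to $O(1)$ planar steps before and after, the vertices outside $U$ have the same positions in $\xi$ and $\xi_0$, and both passages take place in a thin rectangle along $a$ that avoids these vertices.
The side $a$ cuts the rectangle into an entry half and an exit half.
Join the start of $\xi$ to the start of $\xi_0$ by a motion $\nu$ of $O(1)$ steps in the entry half.
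Then $\xi=\nu\,\xi_0\,(\xi_0^{-1}\nu^{-1}\xi)$.
The last factor consists of $O(1)$ steps in the rectangle and has both ends in the exit half.
Shrinking it towards a generic point of that half makes it planar, at the cost of two more steps.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shallow}]
By Lemma~\ref{lem:standard} and \eqref{eq:inv}, there is a closed motion $\mu$ of $O(\ell)$ steps with $\delta(X,Y)\le\delta(S,S\mu)+O(\ell n)$.
Postpone all turns to the end of $\mu$.
By Lemma~\ref{lem:local}(a), dropping them costs $O(\ell n)$.
Each step is then a product of two planar steps and at most one passage per side of $\bar\Sigma$.
By Claim~\ref{cl:passage}, $\mu$ is a product of $O(\ell)$ motions of load at most $1$ and of closed planar motions with $O(\ell)$ steps in total.
Claim~\ref{cl:planar} and \eqref{eq:load} complete the proof.
\end{proof}

\subsection*{Phase 2. Contract the tree}

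Let $X$ be an embedding of a tree.
Choose small disjoint disks $D_v$ around its vertices that meet $X$ only in radii.
An \defn{inflation} of $X$ replaces each $X\cap D_v$ by an embedded tree $K_v$ with $\deg v$ loose edge ends, which reach $\partial D_v$ at the old points.
If $\deg v\ge3$, we require all loose ends to start at the same vertex of $K_v$.
An inflation of an inflation is again an inflation.

If $X$ and $Y$ agree near their vertices, let $d^*(X,Y)$ be the supremum of $d(\hat X,\hat Y)$ over all inflations $\hat X,\hat Y$ that use the same trees $K_v$.
The size of the disks is irrelevant, since shrinking them changes $\hat X$ and $\hat Y$ by the same homeomorphism.
The function $d^*$ is at least $d$, satisfies the triangle inequality, and is invariant under motions.
Moreover,
\begin{equation}\label{eq:mono}
d^*(\hat X,\hat Y)\le d^*(X,Y).
\end{equation}
Because \eqref{eq:mono} loses nothing, the constant in the next lemma will not compound over the rounds of contraction.

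\begin{lemma}\label{lem:inflate}
If $X$ and $Y$ agree near their vertices, then $d^*(X,Y)\le21\,\delta(X,Y)$.
\end{lemma}

\begin{proof}
Fix a sequence that realizes $\delta(X,Y)$.
Take the disks so small that all its embeddings are radial in them and all its isotopies fix them.
We copy the sequence outside the disks and complete it inside as follows.

Suppose that $\deg v\neq2$.
Apply a homeomorphism of $D_v$ that fixes $\partial D_v$ to both inflations, so that the loose ends become radii and the rest of $K_v$ lies in thin sectors that avoid the finitely many radii used in the sequence.
Every move can then be copied in $D_v$ as it is.

Suppose that $\deg v=2$.
We may assume that the two loose ends are radial in an outer annulus of $D_v$ that contains no other part of $K_v$.
When one of the two edges moves, we connect its new end to $K_v$ through this annulus, avoiding the other edge.
The angle by which it winds across the annulus changes by less than $2\pi$.
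At the end, the drawing in $D_v$ is therefore correct up to $k_v$ Dehn twists in the annulus, where $k_v$ is at most the number of moves of edges at $v$.
One such twist changes two edges and creates two crossings, so Theorem~\ref{thm:cross} undoes it in $10$ moves.
Finally, $\sum_v k_v\le2\delta(X,Y)$.
\end{proof}

Call a set $C$ of non-root vertices of $T$ \defn{removable} in either of two cases:
\begin{itemize}
\item all vertices of $C$ are leaves; or
\item each vertex of $C$ has exactly one child, so does its parent, and the edges from $C$ to the parents form a matching.
\end{itemize}
Deleting or suppressing the vertices of $C$, respectively, gives a tree $T'$.
An embedding $X$ of $T$ contains an embedding $X'$ of $T'$ with $s(X')\le s(X)$.
Let $\mu_C$ be the motion that slides each vertex of $C$ along its parent edge, turning at the bends, until it is very close to its parent.
Then $X\mu_C$ is an inflation of $X'$.

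\begin{lemma}\label{lem:companion}
There is a constant $c_0$ with the following property.
For every $X$ and every removable set $C$, possibly empty, there is an embedding $Z'$ of $T'$ that agrees with $X'$ near the vertices, such that both $Z'$ and its inflation $Z$ by the same trees as $X\mu_C$ have depth at most $c_0$.
\end{lemma}

\begin{lemma}\label{lem:contract}
Let $X$ be an embedding of a rooted tree with $n\ge2$ vertices and at most $s$ segments.
There is an embedding $Y$ of depth at most $c_0$ with $d(X,Y)=O(s\log^3 n)$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:companion} with $C=\emptyset$, some $Y$ of depth at most $c_0$ agrees with $X$ near the vertices.
We bound $d^*(X,Y)$ for every such $Y$.

There is a removable set of size at least $n/6$.
This is clear if the number $n_0$ of leaves is at least $n/6$.
Otherwise, note that at most $n_0-1$ vertices have several children, and together they have at most $2n_0-2$ children.
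So at least $n-4n_0\ge n/3$ edges join two vertices with exactly one child each.
These edges form disjoint paths and thus contain a matching of size at least $n/6$.

Fewer than $n/12$ edges have more than $12s/n$ segments.
Hence there is a removable set $C$ with $|C|\ge n/12$ for which $\mu_C$ has at most $12s/n$ steps.
Take $Z'$ and $Z$ from Lemma~\ref{lem:companion}.
Both $Z$ and $Y\mu_C$ have depth $O(s/n)$, and both agree with $X\mu_C$ near the vertices.
By \eqref{eq:mono} and Lemmas~\ref{lem:inflate} and~\ref{lem:shallow},
\begin{align*}
d^*(X,Y)&\le d^*(X\mu_C,Z)+d^*(Z,Y\mu_C)\\
&\le d^*(X',Z')+21\,\delta(Z,Y\mu_C)\\
&\le d^*(X',Z')+O(s\log^2n).
\end{align*}
The pair $X',Z'$ satisfies the same hypotheses as $X,Y$ and has at most $11n/12$ vertices.
After $O(\log n)$ rounds, a single vertex remains and the distance is zero.
\end{proof}

\subsection*{Phase 3. Pass to forests and remove the isotopies}

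An isotopy may change all edges at once, so it is not a move.
It can nevertheless be eliminated if it fixes the bends of the input.
In the next lemma, edges may pass through points of $Q$ that are not vertices.

\begin{lemma}\label{lem:straighten}
Let $Q\subset\Sigma^\circ$ be a finite set that contains all vertices and bends of $\B$ and $\R$.
If $\B$ can be transformed into $\R$ by $L$ moves and any number of isotopies that fix $Q$, then it can be transformed into $\R$ by at most $L$ moves alone.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $W$ be a slightly shrunken copy of $\bar\Sigma$ with all vertices and bends in its interior.
Let $Q$ consist of these vertices and bends, the corners of $W$, the points where $\B$ or $\R$ meets $\partial W$, and one further point $o\in W$ that lies on neither embedding.
Then $|Q|=O(s)$.
Regard $F$ as a forest on $Q$ by adding isolated vertices.
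Fix an abstract tree $F^+$, rooted at $o$, by joining $o$ to one vertex of every other component.

Subdivide $\B$ at all points of $Q$ that lie on it.
Its part in $W$ extends to a straight-line triangulation of $W$ with vertex set $Q$.
Adding suitable edges of this triangulation gives an embedded spanning tree $X$ on $Q$ with $O(s)$ segments, which we root at $o$.
By Lemmas~\ref{lem:contract} and~\ref{lem:standard}, we have $d(X,S\mu)=O(s\log^3s)$ for a spine embedding $S$ of this tree and a motion $\mu$ of $O(1)$ steps.
Each move of the tree induces at most one move of $F$.

In $S$, forget the added edges.
With one move per edge of $F$, pull the edge off its subdivision points, into the region to the left of the spine.
The edges of $F$ are now disjoint arcs in a half-plane, so after an isotopy they have two segments each.
Drawing the edges at $o$ to the right of the spine gives an embedding $S^+$ of $F^+$ with $O(s)$ segments.
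By Lemma~\ref{lem:contract}, $d(S^+,Y)=O(s\log^3s)$ for some $Y$ of depth at most $c_0$.

Apply $\mu$ to all embeddings of the previous paragraph, which puts the points back on $Q$.
Altogether, $O(s\log^3s)$ moves and some isotopies fixing $Q$ transform $\B$ into the restriction to $F$ of $Y_\B=Y\mu$.
This is an embedding of $F^+$ on $Q$ of depth $O(1)$.
In the same way, $\R$ leads to an embedding $Y_\R$ of $F^+$ on $Q$ of depth $O(1)$.
By Lemma~\ref{lem:shallow}, $\delta(Y_\B,Y_\R)=O(s\log^2s)$.
Concatenate the three sequences and apply Lemma~\ref{lem:straighten}.
\end{proof}

\section{Embeddings That Require Many Moves}
\label{sec:lower}

Every edge in which $\B$ and $\R$ differ has to move.
Together with the first statement below, this shows that the bound $4\chi+m$ is optimal up to a constant factor.
The second statement shows that Theorem~\ref{thm:main} cannot be improved to a linear bound.

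\begin{theorem}\label{thm:lower}
The following hold on $\Sigma$.
\begin{enumerate}
\item For every even $\chi$, a matching of two edges has two embeddings with $\chi$ crossings whose reconfiguration requires at least $\chi/2-3$ moves.
\item For every sufficiently large $s$, some matching has two embeddings in the interior of $\bar\Sigma$, with one bend per edge and at most $s$ segments in total, whose reconfiguration requires $\Omega(s\log s/\log\log s)$ moves.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Statement 1]
Let $\gamma$ bound a disk that contains exactly one endpoint of each edge of $\B$, and let $\gamma$ cross each edge once.
Let $\R$ be the image of $\B$ under $N$ Dehn twists along $\gamma$, so that $\chi=2N$.

Give $\Sigma$ minus the four vertices a complete hyperbolic metric of finite area.
The cover that corresponds to $\gamma$, together with its ideal boundary, is a closed annulus $(\mathbb R/\mathbb Z)\times[0,1]$.
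Since $\gamma$ separates the endpoints of each edge, every curve for an edge has a lift that joins the two boundary circles.
Call the net change of the first coordinate along such a lift its \defn{winding}.
Within one embedding these lifts are disjoint, so their windings differ by at most $1$.
Consecutive embeddings share a curve.
After $L$ moves, every winding is therefore within $L+1$ of every initial winding.

The $N$ twists lift to a homeomorphism of the annulus.
It is the composition of $N$ twists along the core with a map that fixes the core and, on each side, a ray from the core to a cusp.
The first map changes windings by $N$, and the second by at most $2$.
Hence $L+1\ge N-2$.
\end{proof}

\begin{proof}[Proof of Statement 2]
We encode orthogonal range queries in the crossings, and show that a short reconfiguration sequence would answer them too efficiently.

\smallskip\noindent\emph{The embeddings.}
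Let $I$ and $J$ be disjoint sets of points in $(0,1)^2$ with pairwise distinct coordinates.
Each point $(x,y)$ is an endpoint of one edge, drawn as follows.
\[
\begin{array}{lll}
 &\text{blue}&\text{red}\\
I:&(x,y)\to(-y,y)\to(-y,-x)\quad&(x,y)\to(x,-x)\to(-y,-x)\\
J:&(x,y)\to(2-y,y)\to(2-y,2-x)\quad&(x,y)\to(x,2-x)\to(2-y,2-x)
\end{array}
\]
Curves of the same color are disjoint.
For $i\in I$ and $j\in J$, the curves $\R(i)$ and $\B(j)$ cross once if $i$ \defn{dominates} $j$, that is, if both its coordinates are larger.
Otherwise they are disjoint.
We scale the picture into the interior of $\bar\Sigma$.

\smallskip\noindent\emph{A parity formula.}
Consider a reconfiguration sequence of length $L$.
Let $z_t$ be the cycle modulo $2$ formed by the old and the new curve in move $t$.
Let $c_j(t)\in H_1(\Sigma;\FF)$ be the class of the cycle formed by $\B(j)$ and the curve of $j$ at time $t$.
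If move $t$ reroutes $i\in I$, then $z_t$ avoids the current curve of $j$.
So its intersection number with $\B(j)$ modulo $2$ is the intersection product $[z_t]\cdot c_j(t)$.
The cycles $z_t$ of all moves of $i$ sum to $\B(i)+\R(i)$, and $\B(i)$ avoids $\B(j)$.
Therefore, in $\FF$,
\begin{equation}\label{eq:parity}
\mathbf 1[i\text{ dominates }j]=\sum_{t\text{ reroutes }i}[z_t]\cdot c_j(t).
\end{equation}

\smallskip\noindent\emph{The points.}
Let $r$ be a large integer, $b=r^2$, and $N=b^r$.
Label the cells of the $N\times N$ grid in the unit square by pairs $(x,y)$ of $r$-digit numbers in base $b$.
The \defn{butterfly} has levels $0,\dots,r$ with $N$ nodes each.
A node of level $l$ specifies the first $r-l$ digits of $x$ and the first $l$ digits of $y$.
An arc from level $l-1$ to level $l$ specifies the first $r-l+1$ digits of $x$ and the first $l$ digits of $y$, and it joins the two nodes consistent with it.
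Thus the $Nbr$ arcs are rectangles in the grid, and consecutive levels are joined by $N/b$ disjoint copies of $K_{b,b}$.
The paths from level $0$ to level $r$ correspond to the cells, and a path uses exactly the rectangles that contain its cell.

Let $I$ contain one point near the center of each cell.
For each rectangle, let $J$ contain $q=N/(br)$ quadruples of points, each with one point near each corner of the rectangle.
The two embeddings then have $20N^2$ segments in total.
A point of $I$ lies in a rectangle if and only if it dominates an odd number of the points in any one of the quadruples of that rectangle.

\smallskip\noindent\emph{Epochs.}
Let $\lambda=\lceil L/N^2\rceil$ and $g=\dim H_1(\Sigma;\FF)$.
For each rectangle $\rho$, select the quadruple whose edges move least often, and let $c_\rho(t)$ be the sum of its four classes $c_j(t)$.
The selected edges move at most $L/q\le\lambda Nbr$ times in total.
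These moves cut the sequence into at most $2\lambda Nbr$ \defn{epochs}, during each of which every $c_\rho$ is constant.
By \eqref{eq:parity}, the incidence vector of the path of $i\in I$ is
\[
\sum_{t\text{ reroutes }i}\bigl([z_t]\cdot c_\rho(t)\bigr)_\rho .
\]
Each summand lies in a space of dimension at most $g$ that depends only on the epoch of $t$.

Let $Z$ be a set of at most $2\lambda N$ epochs, and consider all $i\in I$ that move only during $Z$.
The vectors of their paths span a space of dimension at most $2g\lambda N$.
A basis chosen among these vectors covers every arc that any of them covers.
So these paths use at most $2g\lambda Nr$ arcs altogether.

\smallskip\noindent\emph{Counting routings.}
A \defn{routing} is a set of $N$ node-disjoint paths from level $0$ to level $r$.
There are $(b!)^{Nr/b}\ge(b/\mathrm e)^{Nr}$ routings.
A uniformly random routing contains a given path with probability $1/N$.
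The edges in $I$ that correspond to its paths therefore move at most $L/N\le\lambda N$ times in expectation.
Hence, for at least half of the routings, all these moves fall into some set $Z$ of at most $2\lambda N$ epochs.

There are at most $(\mathrm ebr)^{2\lambda N}$ such sets $Z$.
For a fixed $Z$, a routing is specified by one outgoing arc at each of $Nr$ nodes, chosen from a total of at most $2g\lambda Nr$ arcs.
By the inequality of arithmetic and geometric means, there are at most $(2g\lambda)^{Nr}$ choices.
Consequently,
\[
\tfrac12\,(b/\mathrm e)^{Nr}\le(\mathrm ebr)^{2\lambda N}(2g\lambda)^{Nr}.
\]
If $\lambda\le r$, this gives $\frac12(r/(2\mathrm eg))^{Nr}\le(\mathrm er^3)^{2\lambda N}$, and so $\lambda\ge(\frac16-o(1))r$.
In every case, $L=\Omega(rN^2)$.

Finally, given $s$, take the largest $r$ with $20r^{4r}\le s$, so that $r=\Theta(\log s/\log\log s)$.
Use $\lfloor s/(20N^2)\rfloor$ copies of the construction in disjoint disks.
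A reconfiguration sequence restricts to one for each copy, and thus has length $\Omega(rs)$.
\end{proof}

\section{Open Problems}

\begin{enumerate}
\item We have not determined the exact order of the worst-case number of moves. It lies between $s\log s/\log\log s$ and $s\log^3s$. Is it the same on all surfaces other than the sphere?
\item Theorem~\ref{thm:main} bounds only the number of moves, whereas Theorem~\ref{thm:cross} also bounds the size of the intermediate embeddings. Can a near-linear number of moves be achieved with intermediate embeddings of near-linear size?
\item Our upper bounds rely on the absence of cycles. They leave open the questions of~\cite{Brand} on general planar graphs and on the complexity of deciding reconfigurability on $\Sigma$.
\end{enumerate}

\begin{thebibliography}{99}\small

\bibitem{Aramayona}
J.~Aramayona, R.~de~Pool, and A.~Fern\'andez.
Matching arc complexes: connectedness and hyperbolicity.
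arXiv:2108.05811, 2021.

\bibitem{Brand}
T.~Brand, S.~Felsner, H.~F\"orster, S.~Kobourov, A.~Lubiw, Y.~Okamoto, J.~Pach, C.~D.~T\'oth, G.~T\'oth, T.~Ueckerdt, and P.~Valtr.
Rerouting curves on surfaces.
In \emph{Proc.\ 34th European Symposium on Algorithms (ESA)}, LIPIcs 388, 2026. arXiv:2607.05362.

\bibitem{BH}
M.~R.~Bridson and A.~Haefliger.
\emph{Metric Spaces of Non-Positive Curvature}. Springer, 1999.

\bibitem{DD}
K.~Dudzi\'nski and A.~Dydek.
On a stable minimum storage merging algorithm.
\emph{Inform.\ Process.\ Lett.}, 12(1):5--8, 1981.

\bibitem{FM}
B.~Farb and D.~Margalit.
\emph{A Primer on Mapping Class Groups}. Princeton University Press, 2012.

\bibitem{GY}
L.~J.~Guibas and F.~F.~Yao.
On translating a set of rectangles.
In \emph{Proc.\ 12th ACM Symposium on Theory of Computing (STOC)}, pages 154--160, 1980.

\bibitem{Ito}
T.~Ito, Y.~Iwamasa, N.~Kakimura, Y.~Kobayashi, S.~Maezawa, Y.~Nozaki, Y.~Okamoto, and K.~Ozeki.
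Rerouting planar curves and disjoint paths.
\emph{ACM Trans.\ Algorithms}, 21(2), Article 20, 2025.

\bibitem{MM}
H.~A.~Masur and Y.~N.~Minsky.
Geometry of the complex of curves II: Hierarchical structure.
\emph{Geom.\ Funct.\ Anal.}, 10(4):902--974, 2000.

\bibitem{MR}
G.~L.~Miller and J.~H.~Reif.
Parallel tree contraction and its application.
In \emph{Proc.\ 26th IEEE Symposium on Foundations of Computer Science (FOCS)}, pages 478--489, 1985.

\bibitem{Pat}
M.~P\u{a}tra\c{s}cu.
Unifying the landscape of cell-probe lower bounds.
\emph{SIAM J.\ Comput.}, 40(3):827--847, 2011.

\bibitem{Plane}
\emph{Reconfiguration of plane drawings by edge redrawing}.
Preprint, arXiv:2612.11306, 2026.

\end{thebibliography}

\appendix

\section{Omitted Material from Section~\ref{sec:main}}
\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:local}]
Let $p=\deg v$.

(a) Follow the polar angle of each edge continuously from the boundary of the disk to $v$.
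The final values $\theta_1<\dots<\theta_p<\theta_1+2\pi$ determine the embedding up to free isotopy.
One move can give $\theta_j$ any value between its two cyclic neighbors.
With $p$ moves we can gather all values arbitrarily close to any $\theta\in(\theta_p-2\pi,\theta_1+2\pi)$, by treating them in order of increasing distance from $\theta$.
In particular, $p$ moves shift a gathered bunch by any angle up to $\pi$.
Gather the edges in both $X$ and $Y$, and connect the two bunches by $O(t)$ shifts.

(b) Let $\gamma$ be the polyline.
Number the edges $e_1,\dots,e_p$ so that the cyclic order at $v$ is: the start of $\gamma$, then $e_1,\dots,e_p$, then the end of $\gamma$.
For $j=1,\dots,p$, cut $e_j$ shortly before $v$, and lead it around $v$ to the start of $\gamma$ through the sector vacated by $e_1,\dots,e_{j-1}$.
From there, let it follow $\gamma$ to $v$, next to the previously rerouted edge.
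The new curve avoids the old curves of $e_{j+1},\dots,e_p$, so this is a move.
If $\gamma$ is one-sided, the edges arrive at $v$ in the reverse cyclic order, just as they do in $X\mu$.
After these $p$ moves, all edges have been dragged along $\gamma$.
Since $\gamma$ has $O(1)$ bends, the result differs from $X\mu$ only by a bounded winding near $v$, and (a) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:standard}]
Suppose first that $Y_1$ and $Y_2$ have the same vertex positions.
Since the heights follow a preorder, the height intervals of any two edges are nested or have disjoint interiors.
Process the edges by decreasing length of their intervals.
Redraw $uw$ so that it runs almost horizontally from $u$ to near the left boundary of $\bar\Sigma$, then up, and almost horizontally back to $w$, just inside the edges redrawn before.
No unprocessed edge crosses the horizontal lines through $u$ and $w$, so this is a move.
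Both embeddings can be brought to the same one in this way, and thus $\delta(Y_1,Y_2)\le2n$.

Suppose next that they use the same preorder.
After one shrinking step each, both lie in $\Delta$.
Move the vertices of $Y_1$ horizontally onto a vertical line, then straight to their heights in $Y_2$ on another vertical line, and then horizontally to their positions in $Y_2$.
These three steps preserve the order of the heights, so they extend to an isotopy that maps horizontal lines in $\Delta$ to horizontal lines.
The image of $Y_1$ is standard, and the first case applies.

It remains to relate one standard embedding for a preorder $\pi$ to one for a preorder $\pi'$.
Place each vertex $v$ at $(\pi(v),\pi'(v))$.
Every subtree then occupies a square with its root at the lower left corner, and the squares of siblings have disjoint projections on both axes.
Draw the edge from $u$ to a child $w$ with one bend, at $(\pi(w)-\frac13,\pi'(u)+\frac13)$.
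It runs below the squares of all children of $u$ and then rises just left of the square of $w$.
So the drawing is crossing-free, and all edges are monotone in both coordinates.
Scaled into $\Delta$, it is standard for $\pi'$, and its counterclockwise rotation by a right angle is standard for $\pi$.
This rotation takes $O(1)$ steps, since the vertices can travel along disjoint concentric squares around a generic center.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:companion}]
Order the children of each vertex so that the spine embedding $S$ of $T$ has the same cyclic order of edges at every vertex as $X\mu_C$, with respect to the orientation of the polygon.
The embedding $S'$ of $T'$ contained in $S$ is standard.
Sliding the vertices of $C$ along their parent edges in $S$ takes two steps and gives an inflation $\hat S$ of $S'$.
Choose their distances from their parents tiny and generic, and so that any two differ by a factor of at least two.

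Move the vertices of $S'$ to their positions in $X'$ by $O(1)$ planar steps in generic directions.
Let the vertices of $C$ accompany their parents by translation.
Their segments are disjoint by genericity, so this is also a motion of $O(1)$ steps for $\hat S$.

At each vertex $u$ of $T'$, the edges of $T$ now have the same cyclic order as in $X\mu_C$, but possibly other directions.
Align the directions near $u$ by an isotopy of a small disk that preserves the distance from $u$ and moves every point through a bounded angle.
Let $Z'$ be the resulting embedding of $T'$.
It agrees with $X'$ near the vertices, and it has depth $O(1)$ by Lemma~\ref{lem:local}(a).

During the alignment, the vertices of $C$ travel through bounded angles on concentric circles whose radii differ by factors of at least two.
This takes $O(1)$ steps.
One more step along their parent edges brings them to their positions in $X\mu_C$.
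Up to free isotopy, the resulting embedding of $T$ differs from $Z$ only by bounded windings near the vertices.
By Lemma~\ref{lem:local}(a), $Z$ has depth $O(1)$ as well.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:straighten}]
We replace all curves by geodesics, in a metric for which $\B$ and $\R$ are already geodesic.

Choose $\varepsilon>0$ so that the $\varepsilon$-disks around the points of $Q$ and the corners are disjoint and meet $\B\cup\R$ only in radii.
In polar coordinates, each disk has the metric $d\rho^2+\rho^2d\theta^2$.
Remove its center, stretch it radially to the range $-\infty<\rho<\varepsilon$, and give it the metric $d\rho^2+f(\rho)^2d\theta^2$.
Here $f$ is smooth and convex, $f>0$, $f'>0$, and $f(\rho)=\rho$ near $\varepsilon$.
The resulting surface is complete and has non-positive curvature, and radii are still geodesics.
Its universal cover is a Hadamard plane, in which two points are joined by a unique geodesic, distance is convex, and nearest points in closed convex sets are unique~\cite[Part~II]{BH}.

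Choose $\rho_0$ so negative that all embeddings in the given sequence are radial for $\rho\le\rho_0$.
The regions $\{\rho\le\rho_0\}$ lift to disjoint, closed, strictly convex sets, which we call \defn{horodisks}.
Cut the edges of each embedding at the points of $Q$ into \defn{pieces}.
A piece joins two different points of $Q$, so each of its lifts runs from one horodisk to another.
A shortest segment between these horodisks exists, because the surface without the regions $\{\rho<\rho_0\}$ is compact.
By convexity, this segment is their unique common perpendicular.
Prolong it radially in both directions and project it to the surface.
The result is the \defn{straightening} of the piece.
It is unchanged by isotopies that fix $Q$, and every piece of $\B$ or $\R$ is its own straightening.

We claim that the straightened pieces of one embedding are simple and pairwise disjoint.
Different lifts of pieces join different pairs of horodisks.
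Indeed, two pieces of a forest have different pairs of endpoints, and a deck transformation that preserves two horodisks fixes their common perpendicular and is trivial.
Suppose that two straightened lifts meet.
They cannot share a horodisk, because different perpendiculars to a convex set are disjoint.
So they cross exactly once and end in four different horodisks, which therefore alternate at infinity.
Then the two original lifts must meet as well, a contradiction.

Straightening thus maps embeddings to embeddings.
It turns each isotopy into the identity and each move into at most one move, and it fixes $\B$ and $\R$.
Finally, replace each of the finitely many geodesics that is not already a polyline by a sufficiently close polyline with the same radial ends, using the same polyline wherever the geodesic occurs.
\end{proof}

\end{document}
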